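\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\spn}{span}

\title{Visible tangle decompositions of alternating links, without flypes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Conway sphere for a prime alternating link need not be visible in a reduced alternating diagram. Hass, Thompson and Tsvietkova proved that if such a sphere exists then some Conway sphere is visible, unless the diagram is pseudo-Montesinos, in which case none is visible in any reduced alternating diagram. We give a simpler proof. An edge count in the octahedron replaces their case analysis of curves, and one computation of the span of a Jones polynomial replaces the flyping theorem. The proof also shows that an alternating pseudo-Montesinos link with $c$ crossings has no visible Conway sphere in any diagram with at most $c+1$ crossings.
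\end{abstract}

\maketitle

\section{Overview}

We begin with the terminology, and then describe the proof and its sources.

Let $L$ be a prime non-split alternating link in $S^3$. A \textit{Conway sphere} is a sphere $F$ meeting $L$ transversely in four points, such that $F-L$ is incompressible (equivalently, essential) in $S^3-L$. It divides $L$ into two prime tangles \cite{Lickorish}, which may contain closed components. As in \cite{HTT}, such a splitting is called a \textit{prime tangle decomposition}. A tangle is \textit{trivial} if it consists of arcs that are parallel to the boundary of the ball through disjoint disks. A trivial tangle with two arcs is \textit{rational}.

Let $\gamma$ be a simple closed curve in the projection sphere that crosses a diagram of $L$ in four points. Capping $\gamma$ above and below gives a sphere $W_\gamma$. A Conway sphere, and the decomposition it defines, is \textit{visible} in the diagram if it is isotopic to some $W_\gamma$.

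Menasco \cite{Menasco} showed that in a reduced alternating diagram a Conway sphere is either visible or hidden in one specific way; see \cite{PT} for a recent generalization. Thistlethwaite \cite{Thistlethwaite} showed that this alternative does not depend on the alternating diagram. Hass, Thompson and Tsvietkova \cite[Theorem 3.1]{HTT} determined when all Conway spheres are hidden: this happens exactly for the pseudo-Montesinos diagrams defined in Section \ref{Main}. Their proof classifies the curves $\gamma$ in such a diagram by a case analysis of isotopies, deduces that flypes preserve this class of diagrams, and then applies the flyping theorem of Menasco and Thistlethwaite \cite{MT}.

We reprove their theorem (Theorem \ref{Theorem}) using two counts. The first is a count of edges, of the kind familiar from graph connectivity, and treats all the curves $\gamma$ at once (Proposition \ref{Count}). The second shows that making a hidden sphere visible costs at least two crossings (Proposition \ref{Cost}). We share with \cite{HTT} the use of Menasco's standard position. The only other results quoted are textbook facts about the span of the Jones polynomial. In particular, neither the flyping theorem nor any result of \cite{Thistlethwaite}, such as the description of alternating diagrams of rational tangles, is needed.

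Several ideas are borrowed. Proposition \ref{Exists} follows the plan of \cite[Proposition 3.2]{HTT}, and Lemma \ref{Trivial} is a standard argument that also appears there. Proposition \ref{Cost} is a quantitative form of Thistlethwaite's result, for which we give a direct proof. Its ingredients are redrawing a hidden sphere with extra crossings, and bounding the crossings of a tangle through an adequate diagram of its double. These go back to \cite{Thistlethwaite} and to Lickorish and Thistlethwaite \cite{LT}.

Section \ref{Prelim} collects the background, and Section \ref{Main} contains the theorem and its proof.

\section{Hidden spheres and the Jones polynomial}\label{Prelim}

Throughout, $D$ is a reduced alternating diagram of $L$ with $c$ crossings, drawn on a sphere $Q$. We regard $D$ as a $4$-valent graph. For a set $U$ of crossings, let $\delta(U)$ be the number of edges with exactly one end in $U$. This number is even. As $L$ is prime and non-split, $D$ is connected, and no circle meeting $D$ twice has crossings on both sides \cite[Theorem 1]{Menasco}. Hence
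\begin{equation}\label{Cut}
\delta(U)\geq 4\quad\text{for every non-empty proper set $U$ of crossings.}
\end{equation}

In any diagram of $L$, if $W_\gamma$ is a Conway sphere then \textit{the tangle diagrams on both sides of $\gamma$ are connected}. Otherwise a circle or an arc separating the pieces would give a splitting sphere for $L$ or a compressing disk for $W_\gamma$.

Call $D$ \textit{octahedral} if it has the form shown on the left of Fig.~\ref{Figure}. There is one crossing at each pole of $Q$. There are four tangle diagrams $T_1,\dots,T_4$ in disks placed in order along the equator, and $T_i$ has $n_i\geq1$ crossings. Each $T_i$ is joined by one edge to each of its two neighbors and to each pole. Thus $c=n_1+n_2+n_3+n_4+2$.

The four $T_i$ and the two polar crossings, each in its own disk, are the six \textit{blocks} of $D$. They are joined like the vertices of an octahedron, and each is connected by \eqref{Cut}. The edges leaving a block lead alternately to overpasses and underpasses, so we may assume that the strands from $T_1$ to $T_3$ pass over at both poles.

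Lift $T_1$, $T_3$ and the two strands joining them above $Q$. Lower $T_2$, $T_4$ and the two strands joining them below $Q$. Now $Q$ meets $L$ in four points, one on each equatorial edge. A Conway sphere is \textit{hidden} in $D$ if it is isotopic to this sphere, for some way of presenting $D$ as an octahedral diagram.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.85]
\draw (0,0) circle (1.4);
\draw (0,-2.4)--(0,2.4);
\draw[white,line width=6pt] (-0.4,0)--(0.4,0);
\draw (-2.4,0)--(2.4,0);
\foreach \ang/\num in {180/1,270/2,0/3,90/4}
  {\node[circle,draw,fill=white,inner sep=2pt] at (\ang:1.4) {$T_{\num}$};}
\foreach \ang in {45,135,225,315}
  {\draw[gray,dashed,thin] (\ang:0.25)--(\ang:2.4);
   \fill (\ang:1.4) circle (2pt);}
\begin{scope}[xshift=7cm]
\draw (-3.2,0)--(-2,0);
\draw (2,0)--(3.2,0);
\draw[rounded corners=8pt] (-2,0)--(-0.9,0)--(-0.9,2.1);
\draw[rounded corners=8pt] (2,0)--(0.9,0)--(0.9,2.1);
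\draw[white,line width=6pt] (-1.3,1.1)--(1.3,1.1);
\draw[rounded corners=10pt] (-2,-1.1) rectangle (2,1.1);
\node[circle,draw,fill=white,inner sep=2pt] at (-2,0) {$T_1$};
\node[circle,draw,fill=white,inner sep=2pt] at (2,0) {$T_3$};
\node at (-1.25,1.4) {$z_1$};
\node at (1.25,1.4) {$z_3$};
\node at (0,1.7) {\small top};
\node at (0,-1.6) {\small bottom};
\end{scope}
\end{tikzpicture}
\caption{Left: an octahedral diagram, with the south pole at infinity. The dots are the punctures of the hidden sphere. Right: the tangle above the hidden sphere.}
\label{Figure}
\end{figure}

We recall standard position. Place a small bubble at each crossing, and let $S^2_+$ and $S^2_-$ be obtained from $Q$ by passing over and under the bubbles. A curve on a Conway sphere $F$ that is parallel to a meridian encloses an odd number of punctures, and so is peripheral. Therefore Menasco's results on meridianally incompressible surfaces apply (\cite{Menasco}; see also \cite[Lemma 2.1]{HTT17}). They say that $F$ can be isotoped to meet the bubbles in saddles, and the balls above $S^2_+$ and below $S^2_-$ in disks, so that the curves of $F\cap S^2_\pm$ have the following properties. Here the cyclic word of a curve has a letter $P$ for each puncture and a letter $S$ for each saddle that it passes.
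\begin{enumerate}
\item[(a)] Each word has length at least four and contains at least two $P$'s.
\item[(b)] No curve meets a bubble twice, and no innermost curve has two successive $S$'s.
\item[(c)] No curve runs from a bubble directly to a puncture on an edge ending at that bubble.
\end{enumerate}

\begin{lemma}[Menasco]\label{Dichotomy}
Every Conway sphere $F$ is visible or hidden in $D$.
\end{lemma}

\begin{proof}
The curves on $S^2_+$ have four $P$'s in total. If there are no saddles, then by (a) there is a single curve, and $F$ is visible. Otherwise the two sides of a saddle lie on different curves by (b). By (a) there are then exactly two curves, with two $P$'s each. Both are innermost, so both read $PSPS$.

Thus there are two saddles, at distinct crossings, which we take as poles. Outside the bubbles, $F\cap Q$ consists of four arcs from pole to pole, each crossing $D$ once. They cut $Q$ into four lunes. Each lune contains a crossing by (c), so $D$ is octahedral. The upper disks of $F$ cap off the two lunes containing the polar understrands, and the lower disks cap off the other two. So $F$ may be taken to be the graph of a height function on $Q$, positive on the first two lunes and negative on the others. Flattening this graph by a vertical isotopy shows that $F$ is hidden.
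\end{proof}

\begin{lemma}\label{Trivial}
A ball that meets $L$ in a trivial tangle contains no Conway sphere in its interior.
\end{lemma}

\begin{proof}
Suppose it contains one, $F$, and let $E$ be the union of the disks of parallelism. As $F$ is incompressible, we can remove the circles of $E\cap F$ by surgery on $E$. What remains is a non-empty family of arcs with ends on $L$. An outermost arc, together with a segment of $L$, bounds a subdisk of $E$. The frontier of a neighborhood of this subdisk, on its side of $F$, is a disk missing $L$ whose boundary encloses exactly two punctures. This disk compresses $F$, a contradiction.
\end{proof}

Finally, let $\spn K$ be the difference between the highest and lowest degrees in the Jones polynomial of a link $K$. The \textit{$A$-state} and \textit{$B$-state} of a diagram are obtained by giving all crossings the $A$-smoothing, or all the $B$-smoothing. A diagram is \textit{adequate} if, in both states, the two arcs replacing any crossing lie on different circles. We use three elementary consequences of the Kauffman bracket \cite[Chapters 3 and 5]{Book}.
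\begin{enumerate}
\item[(J1)] The span is non-negative, and is additive under connected sum.
\item[(J2)] If $K$ has a connected diagram with $n$ crossings, then $\spn K\leq n$, with equality if the diagram is reduced and alternating.
\item[(J3)] If $K$ has an adequate diagram with $n$ crossings, whose two states have $a$ and $b$ circles, then $\spn K=(n+a+b)/2-1$.
\end{enumerate}
In particular, every reduced alternating diagram of $L$ has $c=\spn L$ crossings.

\section{Visibility of prime tangle decompositions}\label{Main}

A reduced alternating diagram is a \textit{standard diagram of an alternating pseudo-Montesinos link}, or a \textit{pseudo-Montesinos diagram} for short, if it is octahedral and $T_1,\dots,T_4$ represent rational tangles. This is the definition of \cite{HTT}: the equatorial edges are the four strands kept from a Montesinos diagram, and the four new strands run through the poles.

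\begin{theorem}[Hass, Thompson and Tsvietkova]\label{Theorem}
Let $D$ be a reduced alternating diagram of a prime non-split link $L$ that has a Conway sphere. Then some prime tangle decomposition of $L$ is visible in $D$ if and only if $D$ is not a pseudo-Montesinos diagram. If $D$ is a pseudo-Montesinos diagram, then no reduced alternating diagram of $L$ has a visible prime tangle decomposition.
\end{theorem}

We divide the proof into three propositions.

\begin{proposition}\label{Exists}
If $L$ has a Conway sphere but none is visible in $D$, then $D$ is a pseudo-Montesinos diagram.
\end{proposition}

\begin{proof}
By Lemma \ref{Dichotomy}, $D$ is octahedral and has a hidden Conway sphere $F$. Let $\gamma$ be the curve around $T_i$. Then $W_\gamma$ bounds a small ball about $T_i$ that is disjoint from $F$. Since $W_\gamma$ is not a Conway sphere, one of the two balls it bounds, say $B$, contains a compressing disk. A sphere meets $L$ an even number of times, so this disk cuts $B$ into two balls, each bounded by a twice-punctured sphere.

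Suppose one of these two balls holds a non-trivial tangle. As $L$ is prime, that tangle is $L$ with an unknotted arc removed. Keep the part of $D$ on the side of $\gamma$ belonging to $B$, and replace the other side by two disjoint arcs. The result is a connected diagram, with fewer than $c$ crossings, of a link having $L$ as a connected summand. Its span is less than $c$ by (J2) and at least $c$ by (J1), which is impossible.

So both balls hold trivial tangles, and the tangle in $B$ is rational. By Lemma \ref{Trivial}, $B$ is not the side containing $F$. Hence $T_i$ is rational.
\end{proof}

\begin{proposition}\label{Count}
No Conway sphere is visible in a pseudo-Montesinos diagram $D$.
\end{proposition}

\begin{proof}
Suppose $W_\gamma$ is a Conway sphere, and let $U$ be the set of crossings on one side of $\gamma$. Both sides are connected, so $\delta(U)=4$. We identify each block with its set of crossings.

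If a block $V$ has crossings on both sides of $\gamma$, and $e$ edges join $V\cap U$ to $V-U$, then \eqref{Cut} gives
\[
4+2e=\delta(V\cap U)+\delta(V-U)\geq 8 .
\]
So $e\geq2$, and at most two of the six blocks are divided in this way. One side of $\gamma$ therefore has crossings from at most four blocks. Take $U$ to be that side, and let $k$ be the number of blocks it meets. If $f$ edges of the octahedron join these $k$ blocks to one another, then
\[
4=\delta(U)\geq\sum_{V}\delta(V\cap U)-2f\geq 4k-2f .
\]
For $k=2,3,4$ we have $f\leq 1,3,5$ respectively, and $4k-2f\geq6$. Hence $k=1$, and $U$ lies in a single block $V$.

Let $\Gamma$ be the union of $U$ and all edges and regions of $D$ lying entirely on its side of $\gamma$. The diagram on that side is connected, so $\gamma$ can be shrunk, transversely to $D$, into any neighborhood of $\Gamma$. Every edge or region that meets the curve around $V$ is incident to a crossing outside $V$, so $\Gamma$ lies inside that curve. Thus $W_\gamma$ can be isotoped into the ball of the rational tangle $V$. This contradicts Lemma \ref{Trivial}.
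\end{proof}

\begin{proposition}\label{Cost}
If a Conway sphere is hidden in $D$, then every diagram of $L$ in which it is visible has at least $c+2$ crossings.
\end{proposition}

Before proving this, we use it to finish the theorem.

\begin{corollary}\label{Any}
If $D$ is a pseudo-Montesinos diagram, then no Conway sphere is visible in any diagram of $L$ with at most $c+1$ crossings. In particular, none is visible in a reduced alternating diagram.
\end{corollary}

\begin{proof}
By Lemma \ref{Dichotomy} and Proposition \ref{Count}, every Conway sphere is hidden in $D$, so Proposition \ref{Cost} applies to it. Every reduced alternating diagram of $L$ has $c$ crossings.
\end{proof}

Proposition \ref{Exists} and Corollary \ref{Any} together give Theorem \ref{Theorem}.

\begin{proof}[Proof of Proposition \ref{Cost}]
The \textit{double} $d(X)$ of a tangle $X$ is the link obtained by gluing $X$ to its mirror image by the identity on the boundary sphere. It depends only on the homeomorphism type of $X$, so we are free to move the endpoints of $X$. A connected diagram of $X$ with $k$ crossings, together with its reflection in the boundary circle, is a connected diagram of $d(X)$. So $\spn d(X)\leq 2k$ by (J2).

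Let $X$ be the tangle above the hidden sphere, and put $m=n_1+n_3+2$. We will show that
\begin{equation}\label{Span}
\spn d(X)=2m-1 .
\end{equation}
Then every connected diagram of $X$ has at least $n_1+n_3+2$ crossings. By symmetry, every connected diagram of the tangle below has at least $n_2+n_4+2$. A diagram of $L$ in which the sphere is visible is a union of two such diagrams, so it has at least $c+2$ crossings.

\smallskip
\textit{A diagram of the double.} The tangle $X$ consists of $T_1$ and $T_3$, joined by a northern and a southern strand, with their other four ends descending to $Q$. Slide the two endpoints next to $T_4$ along $Q$, under the northern strand. All four ends now lie in one region, and we obtain the $m$-crossing diagram on the right of Fig.~\ref{Figure}.

For $i=1,3$, let $R_i$ be $T_i$ together with the adjacent new crossing $z_i$. In $D$ the northern strand passes over at the pole. It therefore leaves $T_i$ from an underpass, while the end that we moved leaves from an overpass. Hence $R_i$ is alternating. It is connected and has $n_i+1$ crossings, so by Euler's formula it has $n_i$ interior regions.

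The resulting diagram of $d(X)$ has $2m$ crossings. It is a ring of four alternating tangles $R_1,R_3,\overline R_3,\overline R_1$, where a bar denotes reflection. Consecutive tangles are joined by two edges, with a region between them that we call a \textit{gap}. Two further regions, the \textit{top} and the \textit{bottom}, border all four tangles. None of the joining edges alternates: the northern one has an overpass at both ends, the southern one has an underpass at both ends, and the others are reflections of these or join a crossing to its own reflection.

\smallskip
\textit{The state circles.} In a connected alternating tangle diagram with a checkerboard coloring, one state follows the boundaries of the black regions and the other follows those of the white regions. Reflection exchanges the two states. Fix either state of $d(X)$. Then $R_i$ and $\overline R_i$ together contain $n_i$ of its circles, one for each interior region of $R_i$.

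Each of the four tangles also contains two arcs of the state. These run either \textit{lengthwise}, along the top and the bottom, or \textit{crosswise}, along the two gaps. Since the joining edges do not alternate, lengthwise and crosswise tangles occur in turn around the ring. The arcs therefore form exactly two circles, each made of both arcs of one lengthwise tangle and one arc from each crosswise tangle. So each state has $n_1+n_3+2=m$ circles.

\smallskip
\textit{Adequacy.} By this description, adequacy can fail at a crossing only if two opposite corners lie in the same region of its tangle, or lie in the top and the bottom. The first does not happen at a crossing of $T_i$, because $D$ is reduced. Nor does it happen at $z_i$, whose corners lie in the top and in three different regions of the connected diagram $T_i$. As for the second, the only crossing of $R_i$ that touches the top is $z_i$, and there the opposite corner lies in an interior region of $R_i$. The same holds in the reflected tangles.

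The diagram is therefore adequate, and (J3) gives $\spn d(X)=(2m+m+m)/2-1$. This is \eqref{Span}.
\end{proof}

\end{document}
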